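\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage{hyperref}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\capa}{\operatorname{Cap}}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\FK}{\mathrm{FK}}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Sharp geometric stability]{Sharp and intrinsic geometric stability for complex Monge-Amp\`ere equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

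\begin{abstract}
Let $\omega$ and $\omega'$ be cohomologous K\"ahler metrics on a compact $n$-dimensional manifold, and let $q$ be the total variation distance between their normalized volume measures. Assume that $\omega$ has Ricci curvature bounded below and diameter bounded above. If $(\omega')^n/\omega^n$ is bounded in $L^p$ for some $p>1$, we prove that $d_{\omega'}\le d_\omega+Cq^{1/2n}(1+|\log q|)^{1/2}$. If instead $\omega'$ has Ricci curvature bounded below and $q$ is small, we prove that $|d_{\omega'}-d_\omega|\le Cq^{1/2n}$. Both rates are optimal in every dimension. The constants do not depend on the manifold, the K\"ahler class, a background metric or a lower volume bound. The proofs rely on uniform quasi-plurisubharmonic peak functions and on a lower bound for the $\alpha$-invariant in terms of Ricci curvature and diameter alone.
\end{abstract}

\maketitle

\section{Introduction}

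Let $X$ be a compact connected complex manifold of dimension $n\ge1$. A K\"ahler metric $\omega$ on $X$ defines a distance $d_\omega$ and a probability measure $\mu_\omega=\omega^n/\int_X\omega^n$. By the theorems of Calabi and Yau \cite{Y}, the metrics in a K\"ahler class correspond bijectively to smooth positive probability measures. We ask how $d_\omega$ depends on $\mu_\omega$. For two cohomologous metrics we put
\begin{equation}
q=q(\omega,\omega')=\tfrac12\|\mu_{\omega'}-\mu_\omega\|_{L^1(X)}\in[0,1).
\end{equation}
Since $q=0$ forces $\omega'=\omega$, we assume $q>0$ throughout.

Given a background K\"ahler metric $\theta$ and $p>1$, let $\cK_\theta(p,K)$ be the set of K\"ahler metrics $\omega\in[\theta]$ with $\|\omega^n/\theta^n\|_{L^p(\mu_\theta)}\le K$. Ko\l odziej \cite{Kol1,Kol2} proved that the normalized potentials of these metrics are uniformly bounded, and uniformly close when $q$ is small. Guo, Song and Sturm \cite[Theorem 1.1]{GSS1} found a counterpart for distances. If $\omega,\omega'\in\cK_\theta(p,K)$ and $\ric(\omega)\ge-\Lambda\omega$, then
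\begin{equation}\label{gss}
d_{\omega'}<d_\omega+\epsilon\qquad\text{whenever}\qquad q<\delta(X,\theta,p,K,\Lambda,\epsilon).
\end{equation}
The estimate becomes two-sided when both Ricci curvatures are bounded below, and this version was extended to klt spaces in \cite{GSS2}.

The proof of \eqref{gss} uses the background metric twice, through the Schwarz lemma and through a H\"older estimate for distances, and no rate is stated. In this paper we remove the background metric and determine the optimal rate.

\subsection{Main results}
Let $\cR(n,\Lambda,D)$ be the class of $n$-dimensional compact K\"ahler manifolds $(X,\omega)$ with
\[
\ric(\omega)\ge-\Lambda\omega,\qquad \diam(X,\omega)\le D,
\]
where $\Lambda\ge0$. Its members may be arbitrarily collapsed and need not be projective.

\begin{theorem}\label{thm:one}
Let $(X,\omega)\in\cR(n,\Lambda,D)$ and $p>1$. If $\omega'\in[\omega]$ is a K\"ahler metric with $\|(\omega')^n/\omega^n\|_{L^p(\mu_\omega)}\le K$, then
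\begin{equation}\label{eq:one}
d_{\omega'}(x,y)\le d_\omega(x,y)+Cq^{\frac1{2n}}\Big(1+\log\frac1q\Big)^{\frac12}
\end{equation}
for all $x,y\in X$, where $C=C(n,\Lambda,D,p,K)$.
\end{theorem}

If $\omega'$ also has a Ricci lower bound, both the $L^p$ hypothesis and the logarithm disappear.

\begin{theorem}\label{thm:two}
There are $q_0,C>0$, depending only on $n,\Lambda,D$, with the following property. If $(X,\omega)\in\cR(n,\Lambda,D)$ and $\omega'\in[\omega]$ is a K\"ahler metric with $\ric(\omega')\ge-\Lambda\omega'$ and $q\le q_0$, then
\begin{equation}\label{eq:two}
\sup_{x,y\in X}|d_{\omega'}(x,y)-d_\omega(x,y)|\le Cq^{\frac1{2n}}.
\end{equation}
The condition $q\le q_0$ can be replaced by $\diam(X,\omega')\le D$.
\end{theorem}

These theorems contain \eqref{gss} and its two-sided version.

\begin{corollary}\label{cor:main}
Let $\omega,\omega'\in\cK_\theta(p,K)$ with $\ric(\omega)\ge-\Lambda\omega$. Then \eqref{eq:one} holds with $C=C(X,\theta,p,K,\Lambda)$. If also $\ric(\omega')\ge-\Lambda\omega'$, then so does \eqref{eq:two}.
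\end{corollary}

Neither rate can be improved, even in the setting of Corollary \ref{cor:main}.

\begin{theorem}\label{thm:sharp}
Fix $n\ge1$ and $p>1$, and let $\theta$ be the Fubini-Study metric on $\mathbb P^n$. There are $c,K>0$ and sequences of metrics as follows.
\begin{enumerate}
\item $\omega_j\in\cK_\theta(p,K)$, with $q_j=q(\theta,\omega_j)\to0$ and
\[
\sup(d_{\omega_j}-d_\theta)\ge c\,q_j^{1/2n}\big(1+\log(1/q_j)\big)^{1/2}.
\]
\item $\omega_j,\omega_j'\in\cK_\theta(p,K)$ of positive Ricci curvature, with $q_j=q(\omega_j,\omega_j')\to0$ and $\sup|d_{\omega_j'}-d_{\omega_j}|\ge c\,q_j^{1/2n}$.
\item $\omega_j\in[\theta_0]$ on $(\mathbb P^1)^n$, where $\theta_0$ is the product metric, with $\frac14\theta_0\le\omega_j\le2\theta_0$, $q(\theta_0,\omega_j)\to0$ and $\sup(d_{\theta_0}-d_{\omega_j})\ge c$.
\end{enumerate}
\end{theorem}

Part (3) shows that \eqref{eq:one} cannot be made two-sided, and that the Ricci bound on $\omega$ cannot be dropped. We consider only smooth $X$, and do not prove these rates on the singular spaces of \cite{GSS2}.

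\subsection{Peak functions and exponential integrability}
The background metric is replaced by two estimates of independent interest. The first gives quasi-plurisubharmonic peak functions at every point and at every scale allowed by the Ricci bound.

\begin{theorem}\label{thm:peak}
There are $c_0,C_0>0$, depending only on $n$, with the following property. Let $(X,\omega)$ be a compact K\"ahler manifold with $\ric(\omega)\ge-\frac1{2r^2}\omega$. For every $x\in X$ there is $u\in C^\infty(X)$ such that
\[
\omega+\ddbar u>0,\qquad u\le r^2,\qquad u(x)\ge c_0r^2,
\]
and $u\le0$ outside $B_\omega(x,C_0r)$.
\end{theorem}

The second is a uniform lower bound for Tian's $\alpha$-invariant \cite{Ti}.

\begin{theorem}\label{thm:alpha}
There are $\alpha,C>0$, depending only on $n,\Lambda,D$, such that
\[
\int_Xe^{-\alpha(v-\sup_Xv)}\,d\mu_\omega\le C
\]
for all $(X,\omega)\in\cR(n,\Lambda,D)$ and all $v\in\PSH(X,\omega)$.
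\end{theorem}

Uniform bounds of this kind are known in various holomorphic families; see \cite{DGG,Li}. For noncollapsed balls close to metric cones, Dai and Liu \cite{DL} constructed holomorphic functions separating points at a prescribed scale. Theorem \ref{thm:peak} produces a weaker object, but it needs neither noncollapsing nor a cone structure, and its constants are purely dimensional.

\subsection{Outline and related work}
We first show, with no hypothesis on $\omega'$, that $d_{\omega'}\le d_\omega+Cq^{1/2n}$ outside a set of measure $O(q)$. As in \cite{GSS1}, we combine an integral bound for the deviation of $\omega'$ from $\omega$ with the segment inequality of Cheeger and Colding \cite{CC}. Dai and Liu \cite[Theorem 14.2]{DL} applied the segment inequality to pairs of small sets, with an $L^2$ bound like Lemma \ref{lem:dev}, to estimate the Gromov-Hausdorff distance between Ricci-flat metrics in nearby classes. Here that argument would give the exponent $1/(2n+1)$. We reach $1/2n$ by using a chain of balls of varying radii and the averaged excess estimate of Colding and Naber \cite{CN}.

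It remains to show that every point is close, for both metrics at once, to a point outside the exceptional set. This follows from Theorem \ref{thm:peak} and a Faber-Krahn inequality for $\omega'$. In the $L^p$ case we derive that inequality from Theorem \ref{thm:alpha} by the method of auxiliary Monge-Amp\`ere equations \cite{GPSS1,GPSS2,GSS3}. Relative to a fixed background metric, logarithmically corrected Sobolev and noncollapsing estimates, and examples showing that a correction is necessary, appear in \cite{ZZ,GSS3,Gr}.

\section{Geometric estimates under a Ricci lower bound}

Gradients and divergences refer to $g=\omega(\cdot,J\cdot)$. We set
\[
\Delta=\tr_\omega\ddbar=\tfrac12\dv\nabla,\qquad P_t=e^{t\Delta},\qquad R=(1-\Delta)^{-1}=\int_0^\infty e^{-t}P_t\,dt.
\]
The operator $R$ preserves positivity, constants and integrals. We write $d$, $\mu$, $B(x,r)$ for the objects attached to $\omega$, and use primes for $\omega'$. Averages $\fint$ are taken with respect to $\mu$. The constants $c,C>0$ depend only on the parameters of the statement under discussion. Laplacian bounds for distance functions are meant in the sense of distributions.

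\begin{lemma}\label{lem:local}
If $X$ is compact and $\ric(\omega)\ge-\omega$, the following hold with constants depending only on $n$.
\begin{enumerate}
\item $\mu(B(x,2))\le C\mu(B(x,1))$ and $\Delta\sqrt{1+d(x,\cdot)^2}\le C$.
\item If $f\ge0$, then $Rf\ge c\fint_{B(x,1)}f$ on $B(x,1)$.
\item For smooth functions $f$ and vector fields $Y$,
\[
\|\nabla Rf\|_\infty\le C\|f\|_\infty,\qquad \|R(\dv Y)\|_\infty\le C\|Y\|_\infty.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is volume and Laplacian comparison, and (2) follows from the Li-Yau lower bound \cite{LY} for the heat kernel $p_t$. The reverse Poincar\'e inequality \cite[Section 4.7]{BGL} gives $\|\nabla P_tf\|_\infty\le C(1+t^{-1/2})\|f\|_\infty$. Integrating the Li-Yau gradient estimate against $p_t(x,\cdot)$ gives
\[
\int_X\frac{|\nabla_yp_t(x,y)|^2}{p_t(x,y)}\,d\mu(y)\le C(1+t^{-1}).
\]
Integration by parts then yields $\|P_t\dv Y\|_\infty\le C(1+t^{-1/2})\|Y\|_\infty$. We obtain (3) by integrating these two bounds against $e^{-t}dt$.
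\end{proof}

For $\kappa\in\{0,1\}$ and $0<m\le1$, put
\[
\Theta_\kappa(m)=m^{1/n}\big(n+\log(1/m)\big)^\kappa.
\]
These functions are increasing, $\Theta_0\le\Theta_1$, and
\begin{equation}\label{theta}
t^{1/n}\Theta_\kappa(m)\le\Theta_\kappa(tm)\le C(n)\,t^{1/2n}\Theta_\kappa(m)\qquad(0<t\le1).
\end{equation}

\begin{definition}
A metric $\omega$ satisfies $\FK_\kappa(A,m_0)$ if
\[
\int_Xf^2\,d\mu\le A\,\Theta_\kappa(m)\int_X|\nabla f|^2\,d\mu
\]
whenever $f$ is Lipschitz and $\mu(\{f\ne0\})\le m\le m_0$. We write $\FK_\kappa(A)$ when $m_0=3/4$.
\end{definition}

\begin{lemma}\label{lem:global}
Let $(X,\omega)\in\cR(n,\Lambda,D)$. The following hold with constants depending only on $n,\Lambda,D$.
\begin{enumerate}
\item $\mu(B(x,2r))\le C\mu(B(x,r))$ for all $r>0$, and $\mu(B(x,r))\ge cr^{2n}$ for $r\le D$.
\item $\Delta\, d(x,\cdot)^2\le C$, and $P_{r^2}f(x)\ge c\fint_{B(x,r)}f$ for $f\ge0$ and $r\le D$.
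\item $\fint_B|f-\fint_Bf|\le Cr(\fint_B|\nabla f|^2)^{1/2}$ on every ball $B$ of radius $r$.
\item If $\Delta f\ge-n$, then $\sup_Xf\le\int_Xf\,d\mu+C$.
\item $\omega$ satisfies $\FK_0(C)$.
\end{enumerate}
\end{lemma}

These facts are classical. Parts (1) and (2) follow from comparison geometry and \cite{LY}, and (3) is due to Buser \cite{Bu}. Part (4) is the lower bound for the Green's function, which follows from the heat kernel and eigenvalue bounds. Part (5) follows by Cheeger's argument from Gallot's isoperimetric inequality \cite{Ga},
\[
\frac{\operatorname{Area}(\partial U)}{\operatorname{Vol}(X)}\ge c\min\{\mu(U),1-\mu(U)\}^{1-\frac1{2n}}.
\]

We will also use De Giorgi's iteration lemma: if $0\le a_{j+1}\le Cb^ja_j^{1+\beta}$ with $\beta>0$, and $a_0\le c(C,b,\beta)$, then $a_j\to0$.

\section{A distance estimate outside a small set}

In this section $(X,\omega)\in\cR(n,\Lambda,D)$, and $\omega'\in[\omega]$ is an arbitrary K\"ahler metric. Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $\omega'$ with respect to $\omega$, and put
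\[
S=\sum_j\lambda_j,\qquad F=\prod_j\lambda_j,\qquad E=(\sqrt{\lambda_n}-1)_+.
\]
Then $|\xi|_{\omega'}\le(1+E)|\xi|_\omega$ for every tangent vector $\xi$. Since the metrics are cohomologous,
\[
\int_XS\,d\mu=n,\qquad\int_X(F-1)_+\,d\mu=\int_X(1-F)_+\,d\mu=q.
\]

\begin{lemma}\label{lem:dev}
We have $\int_XE^2\,d\mu\le2(n+1)q$. If $n=1$, we also have $\int_XE\,d\mu\le q$.
\end{lemma}

\begin{proof}
Replacing both $\lambda_1$ and $\lambda_n$ by $\sqrt{\lambda_1\lambda_n}$ and applying the AM-GM inequality gives $(\sqrt{\lambda_n}-\sqrt{\lambda_1})^2\le S-nF^{1/n}$. Since $\sqrt{\lambda_1}\le F^{1/2n}$ and $(F^{1/2n}-1)_+^2\le(F-1)_+$, we get
\[
E^2\le2(S-nF^{1/n})+2(F-1)_+.
\]
Moreover $\int_X(S-nF^{1/n})\,d\mu=n\int_X(1-F^{1/n})\,d\mu\le nq$. If $n=1$, then $E\le(F-1)_+$.
\end{proof}

The next two lemmas are forms of estimates in \cite{CC} and \cite{CN}, respectively. We denote by $\gamma_{zw}$ the minimizing $\omega$-geodesic from $z$ to $w$, which is unique for almost every pair.

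\begin{lemma}\label{lem:seg}
If $B_1,B_2$ are balls of radii $h_1,h_2\le D$ and $f\ge0$ is continuous, then
\[
\fint_{B_1}\fint_{B_2}\Big(\int_{\gamma_{zw}}f\,ds\Big)\le C\big(h_1^{1-2n}+h_2^{1-2n}\big)\int_Xf\,d\mu.
\]
\end{lemma}

\begin{proof}
Fix $w\in B_2$ and write $z=\exp_w(\ell\xi)$, with $|\xi|=1$ and $\ell$ less than the cut time. The volume density in these coordinates satisfies $\mathcal A(\xi,\ell)\le C\mathcal A(\xi,t)$ for $\ell/2\le t\le\ell$. For fixed $\xi$, the values of $\ell$ with $z\in B_1$ lie in an interval of length $2h_1$. Hence
\[
\int_{B_1}\int_{\ell/2}^{\ell}f(\exp_wt\xi)\,dt\,d\mu(z)\le Ch_1\int_Xf\,d\mu.
\]
We divide by $\mu(B_1)\ge ch_1^{2n}$ and average over $w$. The other half of the geodesic is treated symmetrically.
\end{proof}

\begin{lemma}\label{lem:excess}
Let $a$ lie on a minimizing geodesic from $a_-$ to $a_+$, with $s_\pm=d(a,a_\pm)\ge s>0$. Put $e=d(a_-,\cdot)+d(a_+,\cdot)-d(a_-,a_+)$. Then $\fint_{B(a,h)}e\le Ch^2/s$ for $h\le D$.
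\end{lemma}

\begin{proof}
The function $\tilde e=\sum_\pm\big(d(a_\pm,\cdot)^2-s_\pm^2\big)/(2s_\pm)$ satisfies $\tilde e\ge e\ge0$, $\tilde e(a)=0$ and $\Delta\tilde e\le C/s$. Thus $P_{h^2}\tilde e(a)\le Ch^2/s$, and Lemma \ref{lem:global}(2) applies.
\end{proof}

\begin{proposition}\label{prop:good}
There are a constant $C_1=C_1(n,\Lambda,D)\ge1$ and a Borel set $G\subset X$ such that $\mu(X\setminus G)\le C_1q$, $\mu'(X\setminus G)\le C_1q$, and
\begin{equation}\label{good}
d'(x,y)\le d(x,y)+C_1q^{1/2n}\qquad(x,y\in G).
\end{equation}
\end{proposition}

\begin{proof}
Let $G$ be the set of $x$ such that $\fint_{B(x,\rho)}E^2\le1$ for all $\rho>0$. The weak $(1,1)$ maximal inequality for the doubling measure $\mu$ and Lemma \ref{lem:dev} give $\mu(X\setminus G)\le Cq$. Also $\mu'(X\setminus G)\le\mu(X\setminus G)+q$.

For $x\in G$, the function $d'(x,\cdot)$ vanishes at $x$, and its $\omega$-gradient has norm at most $1+E$. By Lemma \ref{lem:global}(1) and (3), its averages over $B(x,\rho)$ and $B(x,\rho/2)$ differ by at most $C\rho$. Summing over dyadic scales gives
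\begin{equation}\label{telescope}
\fint_{B(x,\rho)}d'(x,\cdot)\le C\rho\qquad(x\in G,\ \rho>0).
\end{equation}

Let $x,y\in G$ be distinct, and put $L=d(x,y)$ and $r=q^{1/2n}$. If $L<2r$, we average the triangle inequality over $B(x,L)\subset B(y,2L)$ and use \eqref{telescope} to get $d'(x,y)\le CL\le Cr$.

Suppose $L\ge2r$. Choose $N\ge1$ so that $r_0=2^{-N}L\in[r,2r)$, and let $\gamma:[0,L]\to X$ be a minimizing geodesic from $x$ to $y$. List the distinct numbers among $2^kr_0$ and $L-2^kr_0$, $0\le k<N$, as $\tau_1<\dots<\tau_M$. Put $\tau_0=0$ and $\tau_{M+1}=L$. For $1\le i\le M$ define
\[
s_i=\min\{\tau_i,L-\tau_i\},\qquad h_i=r_0(s_i/r_0)^{2/5}\le s_i,\qquad B_i=B(\gamma(\tau_i),h_i).
\]
The two gaps adjacent to $\tau_i$ have lengths in $[s_i/2,s_i]$. Consecutive $s_i$ differ by a factor of $2$, and each value $2^kr_0$ occurs at most twice.

Choose independent random points $z_i\in B_i$, distributed according to the normalized restrictions of $\mu$. Then
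\begin{equation}\label{chain}
d'(x,y)\le d'(x,z_1)+d'(z_M,y)+\sum_{i<M}d(z_i,z_{i+1})+\sum_{i<M}\int_{\gamma_{z_iz_{i+1}}}E\,ds.
\end{equation}
By \eqref{telescope} and doubling, the first two terms have expectation at most $Cr_0$.

For the third term, let $m_i=\gamma(\frac12(\tau_i+\tau_{i+1}))$ for $0\le i\le M$. Let $e_i$ be the function of Lemma \ref{lem:excess} with $a_-=m_{i-1}$ and $a_+=m_i$. Then
\[
\sum_{i<M}d(z_i,z_{i+1})\le\sum_{i=1}^M\big(d(m_{i-1},z_i)+d(z_i,m_i)\big)\le L+\sum_{i=1}^Me_i(z_i),
\]
and the expectation of $e_i(z_i)$ is at most $Ch_i^2/s_i=Cr_0(s_i/r_0)^{-1/5}$.

For the last term, note that $d(z_i,z_{i+1})\le4s_i$ and $q\le r_0^{2n}$. If $n\ge2$, the Cauchy-Schwarz inequality and Lemmas \ref{lem:dev} and \ref{lem:seg} bound the expectation of the $i$-th integral by
\[
C\big(s_ih_i^{1-2n}q\big)^{1/2}\le Cr_0(s_i/r_0)^{\frac12-\frac{2n-1}5}\le Cr_0(s_i/r_0)^{-1/10}.
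\]
If $n=1$, we apply Lemma \ref{lem:seg} to $E$ itself and obtain the bound $Cq/h_i\le Cr_0(s_i/r_0)^{-2/5}$.

All these errors are summable geometric series. Taking expectations in \eqref{chain} gives $d'(x,y)\le L+Cr_0$.
\end{proof}

\begin{corollary}\label{cor:diam}
There is $q_0=q_0(n,\Lambda,D)\in(0,1/2]$ such that if $\ric(\omega')\ge-\Lambda\omega'$ and $q\le q_0$, then $\diam(X,\omega')\le D+3$.
\end{corollary}

\begin{proof}
For small $q_0$ we have $\mu'(G)\ge1/2$, and $G$ has $d'$-diameter at most $D+1$. It suffices to show that every point has $d'$-distance less than $1$ from $G$. Otherwise, by connectedness, some $y$ satisfies $d'(y,G)=1$. Then $B'(y,1)$ misses $G$, while $G\subset B'(y,D+3)$. Volume comparison gives
\[
C_1q\ge\mu'(B'(y,1))\ge c\,\mu'(B'(y,D+3))\ge c/2,
\]
which fails for small $q_0$.
\end{proof}

\section{Proof of Theorem \ref{thm:peak}}

After rescaling we may assume $r=1$, so that $\ric(\omega)\ge-\frac12\omega$. All constants in this section depend only on $n$.

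For $v\in C^\infty(X)$, let $T(v)$ be the unique smooth solution $\varphi$, given by \cite{Au,Y}, of
\begin{equation}\label{T}
(\omega+\ddbar\varphi)^n=e^{\varphi-v}\omega^n,\qquad\omega+\ddbar\varphi>0.
\end{equation}
Equations of this type were used in \cite{Be} to approximate envelopes and in \cite{FGS} to study metrics with Ricci curvature bounded below. Since $\log(1+t)\le t$, equation \eqref{T} gives $\varphi-v\le\Delta\varphi$. The maximum principle therefore yields
\begin{equation}\label{Tbounds}
\inf_Xv\le T(v)\le\sup_Xv,\qquad T(v)\le Rv.
\end{equation}

Put $\varphi_s=T(sv)$ and $\omega_s=\omega+\ddbar\varphi_s$, and let $\Delta_s$ and $R_s$ be the operators of $\omega_s$. By the implicit function theorem, $\varphi_s$ is smooth in $s$. Differentiating \eqref{T} once and twice gives
\begin{equation}\label{variation}
w:=\partial_s\varphi_s=R_sv,\qquad\partial_s^2\varphi_s=-R_s\big(|\ddbar w|_{\omega_s}^2\big).
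\end{equation}
Moreover $\ric(\omega_s)=\ric(\omega)+\omega+s\ddbar v-\omega_s$, so
\begin{equation}\label{rics}
\ric(\omega_s)\ge-\omega_s\qquad\text{whenever}\qquad s\ddbar v\ge-\tfrac12\omega.
\end{equation}

The key point is that, on quasi-plurisubharmonic functions, $T$ agrees pointwise with the linear operator $R$ up to a quadratic error.

\begin{lemma}\label{lem:key}
If $\ddbar v\ge-\frac12\omega$, then $T(v)\ge Rv-C\|v\|_\infty^2$.
\end{lemma}

\begin{proof}
Let $\sigma=\|v\|_\infty$ and fix $s\in[0,1]$. We take all norms and derivatives with respect to $\omega_s$. By \eqref{rics}, Lemma \ref{lem:local} applies to this metric. Since $w=R_sv$ and $\Delta_sw=w-v$, we have
\[
|w|\le\sigma,\qquad|\Delta_sw|\le2\sigma,\qquad|\nabla w|\le C\sigma.
\]
Bochner's formula gives
\begin{align*}
\Delta_s|\nabla w|^2&=|\nabla^2w|^2+2\langle\nabla w,\nabla\Delta_sw\rangle+\ric(\nabla w,\nabla w)\\
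&\ge|\ddbar w|^2+|\nabla w|^2-2\langle\nabla w,\nabla v\rangle.
\end{align*}
We have no bound on $\nabla v$, so we write $\langle\nabla w,\nabla v\rangle=\dv(v\nabla w)-2v\Delta_sw$. It follows that
\[
|\ddbar w|^2\le-(1-\Delta_s)|\nabla w|^2+2\dv(v\nabla w)+8\sigma^2.
\]
Applying $R_s$ and using Lemma \ref{lem:local}(3), we obtain
\[
R_s\big(|\ddbar w|^2\big)\le C\|v\nabla w\|_\infty+8\sigma^2\le C\sigma^2.
\]
Thus $\partial_s^2\varphi_s\ge-C\sigma^2$ on $[0,1]$. Since $\varphi_0=0$ and $\partial_s\varphi_s|_{s=0}=Rv$, Taylor's formula proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:peak}]
Choose a smooth function $0\le h\le1$, equal to $1$ on $B(x,1)$ and supported in $B(x,2)$. For $0<\sigma\le1$, let $\varphi=T(\sigma h)$. By \eqref{Tbounds},
\[
0\le\varphi\le\sigma,\qquad\varphi\le\sigma Rh.
\]

We first show that $\varphi$ is large on average near $x$. The function $f=\varphi-\sigma h$ satisfies $|f|\le\sigma$ and $\int_Xe^f\,d\mu=1$. Using $e^f\le1+f+f^2$ and $\int_X\varphi\,d\mu\le\sigma\int_Xh\,d\mu$, we get
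\begin{align*}
\int_X(\sigma Rh-\varphi)\,d\mu=-\int_Xf\,d\mu&\le\int_Xf^2\,d\mu\\
&\le\sigma\int_X(\varphi+\sigma h)\,d\mu\le2\sigma^2\mu(B(x,2)).
\end{align*}
The integrand on the left is nonnegative, and $Rh\ge c$ on $B(x,1)$ by Lemma \ref{lem:local}(2). Hence
\[
\fint_{B(x,1)}\varphi\ge c\sigma-C\sigma^2.
\]

We now apply $T$ a second time to turn this into a pointwise bound. Lemma \ref{lem:key} applies to $v=\varphi/2\ge0$. Together with Lemma \ref{lem:local}(2), it gives
\[
T(v)(x)\ge Rv(x)-C\sigma^2\ge c\sigma-C\sigma^2.
\]
Fix $\sigma=\sigma(n)$ so that the right side is positive, and call its value $2c_0$.

For the upper bound, \eqref{Tbounds} gives $T(v)\le Rv\le R^2h\le1$. Suppose $d(x,y)>2$, and put $\rho=\sqrt{1+d(y,\cdot)^2}$. Then $h\le\rho/(d(x,y)-2)$. Since $\Delta\rho\le C$, we have $R\rho\le\rho+C$, and so
\[
R^2h(y)\le\frac{1+2C}{d(x,y)-2}.
\]
This is at most $c_0$ when $d(x,y)\ge C_0(n)$. The function $u=T(v)-c_0$ has the required properties.
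\end{proof}

\section{Proof of Theorem \ref{thm:two}}

We prove a statement which will also yield Theorem \ref{thm:one}. Fix $\kappa\in\{0,1\}$ and write $\Theta=\Theta_\kappa$.

\begin{proposition}\label{prop:main}
Let $(X,\omega)\in\cR(n,\Lambda,D)$, and let $\omega'\in[\omega]$ be a K\"ahler metric satisfying $\FK_\kappa(A)$. Then
\[
d'\le d+C\,\Theta(q)^{1/2}\quad\text{on }X\times X,\qquad C=C(n,\Lambda,D,A).
\]
\end{proposition}

We need two standard iteration arguments, with explicit dependence on the scale. In both lemmas, gradients refer to $\omega'$.

\begin{lemma}\label{lem:growth}
Suppose $\omega'$ satisfies $\FK_\kappa(A,m)$, and let $\epsilon^2\ge\Theta(m)$. If $U$ is smooth, $U\le1$, $\Delta'U\ge-n\epsilon^{-2}$ and $U(x)\ge\eta>0$, then
\[
\mu'\big(\{U>0\}\cap B'(x,\epsilon)\big)\ge c_1m,\qquad c_1=c_1(n,A,\eta)\in(0,1).
\]
\end{lemma}

\begin{proof}
Put
\[
k_j=\tfrac\eta2(1-2^{-j}),\qquad B_j=B'\big(x,\tfrac\epsilon2(1+2^{-j})\big),\qquad a_j=\frac{\mu'(\{U>k_j\}\cap B_j)}m.
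\]
We may assume $a_0\le1$. Let $0\le\chi\le1$ equal $1$ on $B_{j+1}$ and vanish outside $B_j$, with $|\nabla\chi|\le2^{j+2}/\epsilon$. For $f=\chi(U-k_j)_+$, integration by parts gives
\[
\int_X|\nabla f|^2\,d\mu'=\int_X\big((U-k_j)_+^2|\nabla\chi|^2-2\chi^2(U-k_j)_+\Delta'U\big)\,d\mu'\le\frac{C4^ja_jm}{\epsilon^2}.
\]
On $\{U>k_{j+1}\}\cap B_{j+1}$ we have $f\ge\eta2^{-j-2}$. The Faber-Krahn inequality and \eqref{theta} therefore give
\[
a_{j+1}\le C16^j\epsilon^{-2}\Theta(a_jm)\,a_j\le C16^ja_j^{1+1/2n}.
\]
If $a_0<c_1$ with $c_1$ small, then $a_j\to0$. This is impossible, since all the sets $\{U>k_j\}\cap B_j$ contain a fixed neighborhood of $x$.
\end{proof}

\begin{lemma}\label{lem:sup}
Suppose $n\ge2$ and $\omega'$ satisfies $\FK_\kappa(A)$. Let $U$ be smooth with $\mu'(\{U>0\})\le3/4$ and $\Delta'U\ge-nh$, where $0\le h\le1$ and $\int_Xh\,d\mu'\le q$. Then $\sup_XU\le C(n,A)\,\Theta(q)$.
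\end{lemma}

\begin{proof}
Put $m_j=\frac342^{-j}$ and $t_0=0$, and suppose $\mu'(\{U>t_j\})\le m_j$. For $f=\min\{(U-t_j)_+,s\}$ we have
\[
\int_X|\nabla f|^2\,d\mu'=-2\int_Xf\Delta'U\,d\mu'\le2ns\min\{q,m_j\}.
\]
Hence $s\,\mu'(\{U>t_j+s\})\le2nA\,\Theta(m_j)\min\{q,m_j\}$. It follows that $\mu'(\{U>t_{j+1}\})\le m_{j+1}$ for
\[
t_{j+1}=t_j+4nA\,\Theta(m_j)\min\{q/m_j,1\}.
\]
By \eqref{theta}, the increment is at most $C\Theta(q)(q/m_j)^{1-1/n}$ if $m_j>q$, and at most $C\Theta(q)(m_j/q)^{1/2n}$ otherwise. Thus $\sup_XU\le\lim_jt_j\le C\Theta(q)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Lemma \ref{lem:growth} with $U\equiv1$ and $m=3/4$ shows that all $\omega'$-balls of radius $\Theta(3/4)^{1/2}$ have measure at least $c$. So $\diam(X,\omega')\le C$, and we may assume that $q$ is below any fixed constant depending on $n,\Lambda,D,A$.

Let $G$ be the set of Proposition \ref{prop:good}. We claim that for every $x\in X$ there is $x^*\in G$ with
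\begin{equation}\label{claim}
d(x,x^*)+d'(x,x^*)\le C\Theta(q)^{1/2}.
\end{equation}
The proposition follows from this claim, the triangle inequality, and \eqref{good} applied to $x^*$ and $y^*$.

\medskip
\noindent\emph{The case $n\ge2$.} Write $\omega'=\omega+\ddbar\psi$, and normalize $\psi$ to have $\mu$-median zero. For $q\le1/4$ we then have $\mu(\{\psi>0\})\le1/2$ and $\mu'(\{\psi<0\})\le3/4$. The AM-GM inequality gives
\[
\Delta\psi\ge-n(1-F)_+,\qquad\Delta'(-\psi)\ge-n(1-F^{-1})_+,
\]
and $\int_X(1-F)_+\,d\mu=\int_X(1-F^{-1})_+\,d\mu'=q$. By Lemma \ref{lem:global}(5), we may apply Lemma \ref{lem:sup} to $(\omega,\psi)$ as well as to $(\omega',-\psi)$. This gives
\[
\osc_X\psi\le C\Theta(q).
\]

Let $c_1$ be the constant of Lemma \ref{lem:growth} for $\eta=c_0/2$, and put
\[
m=2C_1q/c_1,\qquad\epsilon^2=\max\{\Theta(m),\,2c_0^{-1}\osc_X\psi\}\le C\Theta(q).
\]
For small $q$ we have $m\le3/4$ and $2\Lambda\epsilon^2\le1$. Let $u$ be given by Theorem \ref{thm:peak} for $\omega$ at $x$, with $r=\epsilon$, and set
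\[
U=\epsilon^{-2}\big(u-\psi+\inf_X\psi\big).
\]
Then $U\le1$, $U(x)\ge c_0/2$ and $\{U>0\}\subset B(x,C_0\epsilon)$. Furthermore
\[
\omega'+\epsilon^2\ddbar U=\omega+\ddbar u>0,
\]
so $\Delta'U\ge-n\epsilon^{-2}$. Lemma \ref{lem:growth} now gives
\[
\mu'\big(B(x,C_0\epsilon)\cap B'(x,\epsilon)\big)\ge2C_1q>\mu'(X\setminus G).
\]
This proves \eqref{claim}.

\medskip
\noindent\emph{The case $n=1$.} The metric $\tilde\omega=(\omega+\omega')/2$ has measure $\tilde\mu=(\mu+\mu')/2$, so $\tilde\mu(X\setminus G)\le C_1q$. By conformal invariance, the three metrics have the same Dirichlet integral. Adding the Faber-Krahn inequalities for $\omega$ and $\omega'$ shows that $\tilde\omega$ satisfies $\FK_\kappa(C,3/8)$.

Apply Lemma \ref{lem:growth} to $\tilde\omega$ with $U\equiv1$, $m=2C_1q/c_1$ and $\epsilon^2=\Theta(m)$, where $c_1$ is now the constant for these data. We find that $B_{\tilde\omega}(x,\epsilon)$ meets $G$. Since $d,d'\le\sqrt2\,d_{\tilde\omega}$, this proves \eqref{claim}.
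\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
By Corollary \ref{cor:diam}, or by assumption, both metrics belong to $\cR(n,\Lambda,D+3)$. By Lemma \ref{lem:global}(5), both satisfy $\FK_0(C)$. We apply Proposition \ref{prop:main} with $\kappa=0$ to $(\omega,\omega')$ and to $(\omega',\omega)$.
\end{proof}

\section{Proof of Theorem \ref{thm:alpha}}

Multiplying $\omega$ and $v$ by $\max\{1,2\Lambda\}$, and changing $D$ accordingly, we may assume $\ric(\omega)\ge-\frac12\omega$. By decreasing regularization \cite{BK} and monotone convergence, we may assume that $v$ is smooth. We normalize $\sup_Xv=0$.

Consider again $\varphi_s=T(sv)$ and $\omega_s=\omega+\ddbar\varphi_s$, now for $0\le s\le1/2$. Put
\[
\mu_s=\mu_{\omega_s}=e^{\varphi_s-sv}\mu,\qquad q(s)=q(\omega,\omega_s).
\]
By \eqref{rics}, $\ric(\omega_s)\ge-\omega_s$. Let $q_0=q_0(n,1,D)$ be as in Corollary \ref{cor:diam}.

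Suppose $q(s)\le q_0$. Then $(X,\omega_s)\in\cR(n,1,D+3)$. Applying Lemma \ref{lem:global}(4) to $(\omega,\varphi_s)$ and to $(\omega_s,-\varphi_s)$ gives
\[
\osc_X\varphi_s\le C+\int_X\varphi_s\,(d\mu-d\mu_s)\le C+q_0\osc_X\varphi_s.
\]
Since $q_0\le1/2$, we get $\osc_X\varphi_s\le C$. The function $v-\varphi_s$ is $\omega_s$-plurisubharmonic, so the same lemma gives
\begin{equation}\label{vL1}
\int_X|v|\,d\mu_s\le C+\osc_X\varphi_s\le C_2.
\end{equation}
By \eqref{variation}, $\partial_s\mu_s=(R_sv-v)\mu_s$. Since $R_s$ is a contraction of $L^1(\mu_s)$, we obtain $\|\partial_s\mu_s\|_{L^1}\le2C_2$.

Thus $q(s)\le C_2s$ for as long as $q\le q_0$ on $[0,s]$. By continuity, this remains true up to
\[
s=\alpha:=\min\{1/2,\ q_0/(2C_2)\}.
\]
Jensen's inequality applied to $\int_Xe^{\alpha v-\varphi_\alpha}\,d\mu_\alpha=1$, together with \eqref{vL1}, gives $\sup_X\varphi_\alpha\ge-\alpha C_2$. Hence $\varphi_\alpha\ge-C$, and
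\[
\int_Xe^{-\alpha v}\,d\mu=\int_Xe^{-\varphi_\alpha}\,d\mu_\alpha\le C.
\]
This proves Theorem \ref{thm:alpha}. \qed

\section{Proof of Theorem \ref{thm:one}}

Let $(X,\omega)\in\cR(n,\Lambda,D)$, $p>1$ and $p'=p/(p-1)$. Theorem \ref{thm:alpha} makes Ko\l odziej's argument \cite{Kol1} uniform on this class. We record how the resulting bound depends on the density.

\begin{lemma}\label{lem:kol}
If $\omega+\ddbar\phi$ is a K\"ahler metric with volume form $\rho\,\omega^n$ and $\|\rho\|_{L^p(\mu)}\le M$, then
\[
\osc_X\phi\le C(n,\Lambda,D,p)\,(1+\log M).
\]
\end{lemma}

\begin{proof}
Note that $M\ge1$. Normalize $\sup_X\phi=0$, and put $\nu=\rho\mu$ and $a(s)=\nu(\{\phi<-s\})$. Let
\[
\capa(Z)=\sup\Big\{\frac{\int_Z(\omega+\ddbar u)^n}{\int_X\omega^n}:\ u\in\PSH(X,\omega),\ -1\le u\le0\Big\}.
\]
We use two standard facts; see \cite{GZ}, \cite[Section 2]{EGZ} and \cite[Section 1]{DGG}.
\begin{enumerate}
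\item For every compact nonpluripolar set $Z$ there is $V_Z\in\PSH(X,\omega)$ which vanishes almost everywhere on $Z$ and satisfies $\sup_XV_Z\ge\capa(Z)^{-1/n}-1$.
\item $t^n\capa(\{\phi<-s-t\})\le a(s)$ for $s>0$ and $0<t\le1$.
\end{enumerate}
By (1) and Theorem \ref{thm:alpha}, $\mu(Z)\le C\exp(-\alpha\capa(Z)^{-1/n})$ for compact sets, and hence for open sets. H\"older's inequality gives $\nu(Z)\le M\mu(Z)^{1/p'}\le CM\capa(Z)^2$. Combining this with (2), we see that $b=CMa$ satisfies
\[
b(s+t)\le t^{-2n}b(s)^2.
\]
Iteration along $s_0+1-2^{-j}$ shows that $b(s_0+1)=0$ once $b(s_0)\le c(n)$. Theorem \ref{thm:alpha} applied to $\phi$ gives $b(s)\le CM^2e^{-\alpha s/p'}$, so we may take $s_0=C(1+\log M)$. Since $\rho>0$, we conclude that $\phi\ge-s_0-1$.
\end{proof}

\begin{lemma}\label{lem:fk}
If $\omega'\in[\omega]$ is K\"ahler and $F=(\omega')^n/\omega^n$ satisfies $\|F\|_{L^p(\mu)}\le K$, then $\omega'$ satisfies $\FK_1(A)$ with $A=A(n,\Lambda,D,p,K)$.
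\end{lemma}

\begin{proof}
Let $f$ be Lipschitz, let $W=\{f\ne0\}$, and suppose $\mu'(W)\le m\le3/4$. Replacing $f$ by $(|f|-\delta)_+$ and letting $\delta\to0$ at the end, we may assume that $f$ is supported in a compact set $Z\subset W$. Choose $\chi\in C_c^\infty(W)$ with $0\le\chi\le1$ and $\chi=1$ on $Z$. Put
\[
\rho=\frac7{8m}\chi+b,
\]
where the constant $b\in[1/8,1]$ is chosen so that $\int_X\rho\,d\mu'=1$. Then $0<\rho\le2/m$.

Write $\omega'=\omega+\ddbar\psi$, and use Yau's theorem to solve $(\omega+\ddbar\phi)^n=\rho\,(\omega')^n$. We have $\|\rho F\|_{L^p(\mu)}\le2K/m$. By Lemma \ref{lem:kol}, the function $H=1+\sup_X(\phi-\psi)-(\phi-\psi)$ satisfies
\[
1\le H\le C\big(n+\log(1/m)\big).
\]
On $Z$ we have $\rho\ge7/(8m)\ge7/6$, and therefore
\[
-\Delta'H=\tr_{\omega'}(\omega+\ddbar\phi)-n\ge n(\rho^{1/n}-1)\ge cm^{-1/n}\ge\frac{cH}{\Theta_1(m)}.
\]
With gradients taken in $\omega'$, it follows that
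\begin{align*}
\frac{2c}{\Theta_1(m)}\int_Xf^2\,d\mu'&\le-2\int_X\frac{f^2}H\,\Delta'H\,d\mu'\\
&=\int_X\Big(|\nabla f|^2-\Big|\nabla f-\frac fH\nabla H\Big|^2\Big)d\mu'\le\int_X|\nabla f|^2\,d\mu'.\qedhere
\end{align*}
\end{proof}

Theorem \ref{thm:one} follows from Lemma \ref{lem:fk} and Proposition \ref{prop:main} with $\kappa=1$.

\begin{proof}[Proof of Corollary \ref{cor:main}]
Apply Theorem \ref{thm:one} and Lemma \ref{lem:kol} with $\theta$ as the reference metric. They bound the diameters, and the oscillations of the potentials, of all metrics in $\cK_\theta(p,K)$. The second assertion now follows from Theorem \ref{thm:two}.

For the first, write $\omega=\theta+\ddbar\varphi$. The Chern-Lu inequality reads $\Delta\log\tr_\omega\theta\ge-\Lambda-C\tr_\omega\theta$, and $\Delta\varphi=n-\tr_\omega\theta$. As in \cite{GSS1}, the maximum principle for $\log\tr_\omega\theta-(C+1)\varphi$ gives $\omega\ge c\theta$. Hence
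\[
\int_X\Big(\frac{(\omega')^n}{\omega^n}\Big)^pd\mu=\int_X\Big(\frac{(\omega')^n}{\theta^n}\Big)^p\Big(\frac{\omega^n}{\theta^n}\Big)^{1-p}d\mu_\theta\le CK^p,
\]
and Theorem \ref{thm:one} applies.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}

On $\mathbb C^n\subset\mathbb P^n$, let $\theta=\ddbar\log(1+|z|^2)$ and $t=\log|z|^2$. A smooth positive $U(n)$-invariant probability measure $\nu$ on $\mathbb P^n$ equals $\mu_\omega$ for a unique $\omega\in[\theta]$. This metric is invariant, so $\omega=\ddbar\phi(t)$ on $\mathbb C^n\setminus\{0\}$. If $M(t)=\nu(\{|z|^2<e^t\})$, then $(\phi')^n=M$, and
\begin{equation}\label{radial}
d_\omega(0,z)=\int_{-\infty}^{\log|z|^2}\sqrt{\phi''/2}\;dt,\qquad\phi''=\tfrac1nM^{\frac1n-1}M'.
\end{equation}
For $\theta$ itself, $M$ equals $M_0(t)=(e^t/(1+e^t))^n$. In (1) and (2) below, $\delta\to0^+$.

\medskip
\noindent\emph{Proof of} (1). Put $\ell=\log(1/\delta)$ and $I=[-p'\ell/n,-\ell/n]$. Choose a smooth nondecreasing function $\eta$, equal to $0$ to the left of $I$ and to $1$ to the right of $I$. We require $\eta'\le C/|I|$ everywhere and $\eta'\ge1/|I|$ on the middle half of $I$. Let $\omega_\delta$ correspond to
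\[
M=(1-\delta)M_0+\delta\eta.
\]
Its density with respect to $\mu_\theta$ is $1-\delta+F_1$, where $F_1=\delta\eta'/M_0'$ has integral $\delta$. Thus $q(\theta,\omega_\delta)\le\delta$. On $I$ we have $M_0'\ge ce^{nt}\ge c\delta^{p'}$. Since $(p'-1)(p-1)=1$,
\[
\int_XF_1^p\,d\mu_\theta\le\delta\big(C\delta^{1-p'}/\ell\big)^{p-1}\le C\ell^{1-p}.
\]
So the densities are bounded in $L^p$.

On $I$ we also have $M\le2\delta$, and hence $\phi''\ge c\delta^{1/n}\eta'$. For $|z|^2=\delta^{1/n}$, formula \eqref{radial} gives
\[
d_{\omega_\delta}(0,z)\ge c\,\delta^{1/2n}\ell^{1/2},\qquad d_\theta(0,z)\le\sqrt2\,\delta^{1/2n}.
\]
Since $\Theta_1$ is increasing, this proves (1).

\medskip
\noindent\emph{Proof of} (2). Fix $0<a<n/p$, and a smooth convex function $\chi$ with $\chi(t)=0$ for $t\le-1$ and $\chi(t)=t$ for $t\ge1$. Let $\omega_\delta$ correspond to the probability measure $c_\delta f_\delta\,\mu_\theta$, where
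\[
f_\delta=\delta^{-2a}e^{-a\chi(t-\log\delta^2)}(1+|z|^2)^a.
\]
The function $f_\delta$ is smooth and positive on $\mathbb P^n$, and
\[
\ric(\omega_\delta)=(n+1-a)\theta+a\ddbar\chi(t-\log\delta^2)>0.
\]
We have $f_\delta\le(1+|z|^{-2})^a$, with equality for $|z|^2\ge e\delta^2$. So the densities are bounded in $L^p$, and $c_\delta=c_*+O(\delta^{2n-2a})$ for some $c_*>0$. It follows that
\[
q(\omega_\delta,\omega_{2\delta})\le C\delta^{2n-2a}.
\]
On $|z|\le\delta/2$ we have $M'=(c_*+o(1))\,n\delta^{-2a}e^{nt}$, uniformly in $t$. Applying \eqref{radial} at $|z|=\delta/2$ gives, for some $c>0$,
\[
d_{\omega_\delta}(0,z)=(c+o(1))\delta^{1-a/n},\qquad d_{\omega_{2\delta}}(0,z)=(2^{-a/n}c+o(1))\delta^{1-a/n}.
\]
The difference is at least a fixed multiple of $q(\omega_\delta,\omega_{2\delta})^{1/2n}$.

\medskip
\noindent\emph{Proof of} (3). On $(\mathbb P^1,\theta)$, fix a minimizing geodesic $\gamma$ between distinct points $x$ and $y$. Choose smooth functions $\frac14\le F_j\le2$ with $\int F_j\,d\mu_\theta=1$, such that $F_j=\frac14$ on $\gamma$ and $F_j\to1$ almost everywhere. Then $q(\theta,F_j\theta)\to0$, while $d_{F_j\theta}(x,y)=\frac12d_\theta(x,y)$. Taking the product with $n-1$ copies of $(\mathbb P^1,\theta)$ proves (3). \qed

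\end{document}
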